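\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\large \bf Local Equivalence of $q$-Deformed Currents\\
and Its Range of Validity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
The two realizations of the $q$-deformed Heisenberg algebra by undeformed
operators lead to two probability currents. Their integrals over space were
known to agree at second order in $f=\ln q$ in undeformed bound states.
We prove that, to all orders and for every smooth potential, the two currents
of any state differ by the time derivative of a local, potential independent
polarization. They are therefore equal at each point in every stationary
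state, including scattering states. For a class of bounded smooth potentials
we also compare the exact currents at finite $q$. The probabilities
transported through the origin in a time $t$ agree up to any power of
$f(1+|t|)$, and those transported through a smooth window of any scale agree
up to $O(f^2(1+|t|)^2)$. The time scale $1/f$ is sharp: beyond it the
equivalence fails for every such potential and every sufficiently energetic
wave packet.
\end{abstract}
\begin{flushleft}
PACS: 03.65.-w \qquad 03.65.Ca
\end{flushleft}
\clearpage

The $q$-deformed Heisenberg algebra of Refs.~\cite{Hebecker,FLW} models a
change of quantum mechanics at very short distances. Its position and momentum
operators are both hermitian, and its well-behaved representations have been
classified \cite{Sch98}. It can be realized by undeformed variables in two ways
\cite{FLW}. One puts the deformation into the potential, the other into the
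kinetic energy. Refs.~\cite{Z01,Z03b} compare the expectation values of the two
resulting perturbation Hamiltonians. Zhang \cite{Z03} derived the two
probability currents to the order $f^2$, where $f=\ln q$. He found them locally
different, and showed that their integrals over space agree in the normalizable
eigenstates of the undeformed Hamiltonian. For a regular potential on the line
such states are real up to a phase, so both currents vanish in them, and the
states which transport probability were left open. Exact continuity equations
are known on the $q$-lattice \cite{CHMW}, in the $q$-deformed Euclidean space
\cite{Wachter} and in spaces with a minimal length \cite{LT}. These works do not
compare the currents of the two realizations.

In this paper the comparison is carried out for general states, locally, to all
orders and at finite $q$. In perturbation theory the two currents differ only by
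a polarization current. The local difference found in Ref.~\cite{Z03} thus
disappears in all stationary states once the wave function is transformed
together with the operators. For the exact dynamics we prove the equivalence
with error bounds, and we show that it ends at times of the order $1/f$.

We start from the algebra and its realizations. For $q=e^f>1$ the hermitian
operators $X$, $P$ and the unitary operator $U$ obey
\begin{equation}
q^{1/2}XP-q^{-1/2}PX=iU,\qquad UX=q^{-1}XU,\qquad UP=qPU .
\end{equation}
We write both realizations on the same line, with $p=-i\partial_x$, and mark
them by a hat and a tilde. Put
\begin{equation}
D=\half(xp+px),\quad N=x\partial_x=-\half+iD,\quad \lambda=q-q^{-1},\quad
\sigma(n)=\frac{q^n-q^{-n}}{\lambda n}.
\end{equation}
The function $\sigma$ is even and entire, and
$\sigma(N)u(x)=\lambda^{-1}\int_{-f}^{f}u(e^ax)\,da$. In both realizations
$U=q^{-iD}$, and the other operators are as follows \cite{FLW}.

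(I) $\hat X=\sigma(N)x$ and $\hat P=p$.

(II) $\tilde X=x$ and $\tilde P=\sigma(N+1)p=p\,\sigma(N)=-i\nabla$, where
$\nabla u(x)=[u(qx)-u(x/q)]/(\lambda x)$.

\noindent
The Hamiltonian $P^2/(2\mu)+V(X)$ is called $\hat H$ in system (I) and
$\tilde H$ in system (II), and $H_{\rm un}=p^2/(2\mu)+V(x)$. The wave functions
are $\hat\psi$, $\tilde\psi$, with the densities $\hat\rho=|\hat\psi|^2$,
$\tilde\rho=|\tilde\psi|^2$.

The non-perturbation currents are treated first. At finite $q$ the operators
$\hat X$ and $\tilde P$ need self-adjoint extensions \cite{Hebecker,Sch98}. We
fix both by one unitary operator. Its existence is implicit in the reduction of
Ref.~\cite{FLW} together with the $q$-Fourier transform \cite{KS}. The method
of two unimodular multipliers used below is due to Schm\"udgen \cite{Sch99}.
We need a closed form which can be estimated as $q\to1$. Define
\begin{equation}
\label{G}
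G(n)=(2\lambda)^{n/2}\,q^{-n(n-2)/4}\,\Gamma(n/2)
\prod_{k=0}^{\infty}\bigl(1-q^{-2n-4k}\bigr).
\end{equation}
The product cancels the poles of $\Gamma$, so $G$ is entire. It is real on the
real axis, has no zeros for $\re n>0$, and satisfies $G(n)=\sigma(n)G(n+2)$.
For $\epsilon=0,1$ put
\begin{equation}
\label{weps}
w_\epsilon(n)=\frac{G(n+1+\epsilon)}{G(\epsilon-n)},
\qquad\mbox{so that}\qquad
w_{1-\epsilon}(n-1)=\sigma(n)\,w_\epsilon(n).
\end{equation}
For real $s$ we have $w_\epsilon(-\half+is)=e^{i\theta_\epsilon(s)}$ with
$\theta_\epsilon$ real and continuous, $\theta_\epsilon(0)=0$. Let $\cW$ be the
unitary operator on $L^2(\mathbf R)$ which equals $e^{i\theta_0(D)}$ on even
functions and $e^{i\theta_1(D)}$ on odd functions. We claim that
\begin{equation}
\label{exactops}
\hat X=\cW^{-1}x\,\cW,\qquad \tilde P=\cW p\,\cW^{-1}
\end{equation}
act on Schwartz functions as prescribed in (I) and (II).

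To see this, let $u$ be a Schwartz function of parity $(-1)^\epsilon$. For
$x>0$,
\[
u(x)=\frac{1}{2\pi i}\int_{\re n=-1/2}m(n)x^n\,dn,\qquad
m(n)=\int_0^\infty u(x)x^{-n-1}dx ,
\]
and $\cW$ multiplies $m$ by $w_\epsilon$. The continuation of $m$ decreases
rapidly in vertical strips. Its only possible poles are at
$n=\epsilon,\epsilon+2,\dots$. The functions $xu$ and $u'$ have the opposite
parity and the transforms $m(n-1)$ and $(n+1)m(n+1)$. By Stirling's formula
$w_\epsilon$ is holomorphic and polynomially bounded for
$-\frac32\le\re n\le-\half$, and so is $1/w_\epsilon$ for $|\re n|\le\half$.
Moving the contour to $\re n=-\frac32$ and using Eq.~(\ref{weps}) gives
\[
x\cW u=\frac{1}{2\pi i}\int_{\re n=-1/2}
w_{1-\epsilon}(n)\sigma(n)m(n-1)x^n\,dn=\cW\sigma(N)xu .
\]
Moving it to $\re n=\half$ gives
\[
\cW^{-1}u=c+\frac{1}{2\pi i}\int_{\re n=1/2}\frac{m(n)}{w_\epsilon(n)}x^n\,dn .
\]
The constant $c$ comes from the pole at $n=0$ and vanishes for odd $u$, while
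the integral is $O(x^{1/2})$. Hence $\cW^{-1}u$ is continuous at the origin.
Its derivative has the transform $(n+1)m(n+1)\sigma(n+1)/w_{1-\epsilon}(n)$, so
$p\cW^{-1}u=\cW^{-1}\sigma(N+1)pu$. This proves the claim.

At finite $q$ we always use the self-adjoint operators (\ref{exactops}) and a
bounded real potential. Then $\tilde H\cW=\cW\hat H$, and the solutions of the
two Schr\"odinger equations correspond by $\tilde\psi=\cW\hat\psi$. For a
normalized solution in the domain of the Hamiltonian, the continuity equation
$\partial_t\rho+\partial_xj=0$ has exactly one solution $j$ vanishing at
infinity. In either system this current, and the probability which it carries
through the point $x$, are
\begin{equation}
\label{jQ}
j(x,t)=\partial_t\int_x^\infty\rho(y,t)\,dy,\qquad
Q(x,t)=\int_0^t j(x,t')\,dt' .
\end{equation}

In system (II) the current has a closed form. Testing against smooth functions
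supported away from the origin shows that $\tilde P=-i\nabla$ on its whole
domain. Inserting the difference quotient in
$\partial_t\tilde\rho=-\mu^{-1}\im(\tilde\psi^*\nabla^2\tilde\psi)$ gives the
lattice continuity equation of Ref.~\cite{CHMW},
\begin{equation}
\partial_t\tilde\rho=-\nabla\cK,\qquad
\cK(y)=\frac{\im[\tilde\psi^*(y/q)\,\tilde\psi(qy)]}{\mu\lambda y}.
\end{equation}
We integrate it over $(x,\infty)$ if $x>0$, and over $(-\infty,x)$ if $x<0$.
The Schwarz inequality gives $\int|y\cK|\,dy\le1/(\mu\lambda)$. Therefore, for
every state and independently of the potential,
\begin{equation}
\label{bound}
\tilde j(x,t)=\frac1\lambda\int_{-f}^{f}\cK(e^ax)\,da,\qquad
\int|x|\,|\tilde j(x,t)|\,dx\le\frac{\coth f}{2\mu}.
\end{equation}

We turn to the perturbation currents. Here operators are formal series in $f^2$
whose coefficients are differential operators of finite order, and wave
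functions are formal series with smooth coefficients. No decay at infinity is
required. The potential is any smooth real function, and it may depend on time.

Let $\Lambda(y)=\ln(\sinh y/y)=\sum_{k\ge1}c_ky^{2k}$, with $c_1=1/6$, so that
$\ell(n)\equiv\ln\sigma(n)=\Lambda(fn)-\Lambda(f)$. In terms of the Bernoulli
polynomials $B_k$ define
\begin{equation}
\label{W}
W=e^{\omega(N)},\qquad
\omega(n)=-\sum_{k\ge1}c_kf^{2k}
\left[\frac{B_{2k+1}(n+1)}{2k+1}-n-\frac12\right].
\end{equation}
Then $W=\sum_kf^{2k}W_k(N)$, where $W_k$ is a real polynomial of degree at most
$3k$. The first terms are
\begin{equation}
\label{W1}
W=1+f^2\Bigl(\frac1{12}-\frac14x^2\partial_x^2
-\frac1{18}x^3\partial_x^3\Bigr)+O(f^4).
\end{equation}
Up to normalization $W$ multiplies $x^n$ by the ratio of the factorial to the
$q$-factorial, a similarity transformation known from Ref.~\cite{CT}. The
identities $B_k(n+1)-B_k(n)=kn^{k-1}$ and $B_k(1-n)=(-1)^kB_k(n)$ give
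\begin{equation}
\label{omega}
\omega(n-1)-\omega(n)=\ell(n),\qquad \omega(-1-n)=-\omega(n).
\end{equation}
Since $xN=(N-1)x$, $pN=(N+1)p$ and $N^\dagger=-1-N$, it follows that
\begin{equation}
\label{inter}
W\hat X=xW,\qquad Wp=\tilde PW,\qquad W^\dagger=W^{-1}.
\end{equation}
Thus $V(\hat X)=W^{-1}V(x)W$ for polynomial $V$. Each order of the right side
depends on finitely many derivatives of $V$ at $x$, and any values of these are
attained by a polynomial. The same formula is therefore the perturbation
expansion of $V(\hat X)$ for every smooth $V$, and $\tilde HW=W\hat H$.

For a differential operator $A$, integration by parts gives Lagrange's identity
\begin{equation}
u^*Av-(A^\dagger u)^*v=\partial_x\cB_A(u,v),
\end{equation}
where $\cB_A$ is sesquilinear in finitely many derivatives of $u$ and $v$. This
form is unique. Indeed, a form of this type whose derivative always vanishes is
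zero for compactly supported $u$, and hence identically. Uniqueness implies
\begin{equation}
\label{comp}
\cB_{A_1A_2}(u,v)=\cB_{A_1}(u,A_2v)+\cB_{A_2}(A_1^\dagger u,v).
\end{equation}
The perturbation currents, to all orders, are
$\hat j=i\cB_{\hat H}(\hat\psi,\hat\psi)$ and
$\tilde j=i\cB_{\tilde H}(\tilde\psi,\tilde\psi)$. To the order $f^2$ they are
the two currents of Ref.~\cite{Z03}, which can be written as
\begin{align}
\hat j&=\Bigl(\frac1\mu-\frac{f^2}{3}x^3V'\Bigr)\im(\hat\psi^*\hat\psi'),
\nonumber\\
\tilde j&=\frac1\mu\im(\tilde\psi^*\tilde\psi')
+\frac{f^2}{6\mu}\im\bigl[2\tilde\psi^*(x^2\tilde\psi'')'
-2x^2\tilde\psi'^*\tilde\psi''-\tilde\psi^*\tilde\psi'\bigr].
\label{second}
\end{align}

How are these currents related at a given point when they describe the same
state? The answer involves the potential independent form
$\Pi(u,v)=\cB_W(Wu,v)$.

\medskip
{\bf Local Equivalence Theorem of $q$-Deformed Currents.}
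{\it Let $V$ be smooth and real. The map $\tilde\psi=W\hat\psi$ is a bijection
between the perturbation solutions of the two Schr\"odinger equations. To all
orders in $f$, at every point and every time,
\begin{equation}
\label{local}
\tilde\rho=\hat\rho+\partial_x\Pi,\qquad
\tilde j=\hat j-\partial_t\Pi,\qquad \Pi\equiv\Pi(\hat\psi,\hat\psi).
\end{equation}
In every stationary state, normalizable or not, $\tilde j(x)=\hat j(x)$ for all
$x$. In every state $\tilde j(0,t)=\hat j(0,t)$.}
\medskip

For the demonstration write $\psi=\hat\psi$. The bijection follows from
$\tilde HW=W\hat H$, because $W$ is invertible and does not depend on time. By
$W^\dagger W=1$,
\[
\tilde\rho-\hat\rho=(W\psi)^*W\psi-(W^\dagger W\psi)^*\psi
=\partial_x\cB_W(W\psi,\psi).
\]
Next we apply Eq.~(\ref{comp}) to both sides of $\tilde HW=W\hat H$, with
$u=W\psi$ and $v=\psi$:
\[
\cB_{\tilde H}(W\psi,W\psi)+\Pi(\hat H\psi,\psi)
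=\Pi(\psi,\hat H\psi)+\cB_{\hat H}(\psi,\psi).
\]
Hence $\tilde j-\hat j=i\Pi(\psi,\hat H\psi)-i\Pi(\hat H\psi,\psi)$. This equals
$-\partial_t\Pi$ when $\hat H\psi=i\partial_t\psi$, and it vanishes when
$\hat H\psi=E\psi$ with real $E$. Finally $\cB_N(u,v)=xu^*v$. By
Eq.~(\ref{comp}) each order of $\Pi$ is therefore $x$ times a sum of products
$(N^k\psi)^*N^l\psi$, and so vanishes at $x=0$. This completes the
demonstration.

Eq.~(\ref{local}) has the form of a polarization charge and its current. A
similar mechanism relates the Dirac and Foldy--Wouthuysen currents \cite{KRH}.
From Eq.~(\ref{W1}),
\begin{equation}
\label{Pi2}
\Pi=\frac{f^2}{36}\bigl(6x^3|\hat\psi'|^2+6x\hat\rho-3x^2\hat\rho'
-2x^3\hat\rho''\bigr)+O(f^4).
\end{equation}
The free plane wave provides a check. In system (I) it carries $\hat j=k/\mu$.
Inserting the same function $e^{ikx}$ in $\tilde j$ gives
$(k/\mu)[1-f^2(1+4k^2x^2)/6]$, which shows the local difference. But the
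solution of system (II) is $We^{ikx}$, and its correction to the first term of
$\tilde j$ in Eq.~(\ref{second}) is $+(k/\mu)f^2(1+4k^2x^2)/6$. The two
contributions cancel. More generally, if $V$ has compact support, a stationary
solution outside the support is a combination of $e^{\pm ikx}$ in system (I),
and the same combination of $We^{\pm ikx}$ in system (II). These waves carry the
same currents, so the reflection and transmission coefficients agree to all
orders.

For a rapidly decreasing wave packet the total currents $J=\int j\,dx$ obey
\begin{equation}
\tilde J-\hat J=-\frac{d}{dt}\int\Pi\,dx
=-\frac{f^2}{6}\frac{d}{dt}\int x^3|\hat\psi'|^2dx+O(f^4).
\end{equation}
In a stationary state this vanishes to all orders, which contains the theorem of
Ref.~\cite{Z03}. For a free packet the term of order $f^2$ is
$-f^2\langle pxpxp\rangle/(2\mu)$, which is negative if all momenta are positive.
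The polarization term therefore cannot be omitted for general states.

It remains to decide how far these formal series describe the exact currents
(\ref{jQ}). Put
\[
\Delta(x,t)=\tilde Q(x,t)-\hat Q(x,t),\qquad \tau=1+|t| ,
\]
and let $\Pi_M(x,t)$ be the series $\Pi$ truncated after the order $f^{2M}$ and
evaluated on the exact wave function $\hat\psi$. Below, $C$ denotes constants
which may depend on $\mu$, $V$, $\phi$, $\gamma$ and the orders involved, but
not on $f$, $t$, $x$ or $L$.

\medskip
{\bf Non-Perturbation Equivalence Theorem of $q$-Deformed Currents.}
{\it Let $V(x)$ be real and smooth, with $(1+|x|)^kV^{(k)}(x)$ bounded for every
$k\ge0$. Let $\tilde\psi(0)=\phi$ be a normalized Schwartz function independent
of $f$, and let $\hat\psi=\cW^{-1}\tilde\psi$. For $0<f\le1$, all real $t$ and
all integers $M\ge0$ the following hold.

{\rm (a)} At the origin, $|\Delta(0,t)|\le C(f\tau)^{2M+2}$.

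{\rm (b)} At every point,
$|\Delta(x,t)+\Pi_M(x,t)-\Pi_M(x,0)|\le C(f^2\tau^3)^{M+1}$.

{\rm (c)} For every smooth compactly supported window $\gamma$ and every scale
$L>0$,
\[
\Bigl|\int\gamma(y)\,\Delta(Ly,t)\,dy\Bigr|\le C(f\tau)^2 .
\]

{\rm (d)} Suppose that
$\langle\phi|H_{\rm un}|\phi\rangle>V_*\equiv\sup_x(V+\half xV')$. Then there are
a window $\gamma$ and positive constants $\delta$, $f_0$, $\tau_0$ such that for
all $f\le f_0$ and $t\ge\tau_0/f$, with $L=\delta t$,
\[
\Bigl|\int\gamma(y)\,\Delta(Ly,t)\,dy\Bigr|\ge2\delta^2 .
\]}
\medskip

The demonstration rests on two estimates. The first shows that $W$ is the
asymptotic expansion of $\cW$. Let $g=\ln G$ for $\re n>0$, real on the positive
axis. Then $g(n)-g(n+2)=\ell(n)$. Since $\Lambda''(y)=y^{-2}-\sinh^{-2}y$,
Eq.~(\ref{G}) gives
\begin{equation}
g''(n)=-\frac f2+f^2\sum_{k\ge0}\Lambda''\bigl(f(n+2k)\bigr).
\end{equation}
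For $\re y\ge0$ and $|\im y|\le1$, every derivative of $\Lambda$ of order at
least two is bounded by $C(1+\re y)^{-2}$. Hence
$|g^{(2M+3)}(n)|\le Cf^{2M+2}$ in the region $\re n>0$, $|\im n|\le1/f$.

Let $\ell_M$ and $\omega_M$ be the series $\ell$ and $\omega$ truncated after
the order $f^{2M}$. Choose a real polynomial $g_M$ of degree at most $2M+1$ with
$g_M(n)-g_M(n+2)=\ell_M(n)$, and put $R=g-g_M$. Taylor's formula for
$R^{(r-1)}(n+2)$ reads
\[
2R^{(r)}(n)=-(\ell-\ell_M)^{(r-1)}(n)-\int_0^2(2-y)R^{(r+1)}(n+y)\,dy .
\]
For $1\le r\le 2M+2$ the first term on the right is a Taylor remainder of
$\Lambda$, bounded in our region by $Cf^{2M+2}(1+|n|)^{2M+3-r}$. Descending from
$R^{(2M+3)}=g^{(2M+3)}$ we obtain
\begin{equation}
\label{R}
|R^{(r)}(n)|\le Cf^{2M+2}(1+|n|)^{2M+3-r},\qquad 1\le r\le2M+3 .
\end{equation}

The polynomials $h_\epsilon(n)=g_M(n+1+\epsilon)-g_M(\epsilon-n)$ satisfy
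$h_{1-\epsilon}(n-1)-h_\epsilon(n)=\ell_M(n)$, because $\ell_M$ is even. Their
difference changes sign under $n\to n-1$, so it is zero. They also vanish at
$n=-\half$, so by Eq.~(\ref{omega}) both equal $\omega_M$. Consequently
\[
i\theta_\epsilon(s)=\omega_M(-\half+is)
+i\int_{-s}^{s}R'(\epsilon+\half+iv)\,dv .
\]
For $|s|\le1/f$, Eq.~(\ref{R}) with $r=1,2$ now gives
\begin{align}
|i\theta_\epsilon(s)-\omega_M(-\half+is)|&\le Cf^{2M+2}(1+|s|)^{2M+3},
\label{t1}\\
|\theta_1(s)-\theta_0(s)|&\le Cf^{2M+2}(1+|s|)^{2M+2},\label{t2}\\
|\theta_0'(s)|&\le Cf^2(1+|s|)^2 .\label{t3}
\end{align}
The last line is the case $M=0$.

The second estimate is
\begin{equation}
\label{prop}
\|D^k\hat\psi(t)\|=\|D^k\tilde\psi(t)\|\le C\tau^k,\qquad k=0,1,2,\dots .
\end{equation}
The two norms are equal because $\cW$ commutes with the dilations
$S_a=e^{iaD}$. For the same reason $T=\tilde P^2/(2\mu)$ scales as $p^2$, so
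\begin{equation}
\label{scale}
S_a\tilde HS_a^{-1}=e^{-2a}(T+V_a),\qquad V_a(x)=e^{2a}V(e^ax).
\end{equation}
Thus $S_a\tilde\psi(t)=\Phi(e^{-2a}t,a)$, where
$\Phi(\xi,a)=e^{-i\xi(T+V_a)}S_a\phi$, and
\[
\partial_\xi^r\Phi=(-i)^re^{-i\xi(T+V_a)}(T+V_a)^rS_a\phi .
\]
Let $|a|\le1$. The vector $(T+V_a)^rS_a\phi$ is a Schwartz function which
depends smoothly on $a$. Its bounds are uniform in $f\le1$, since $\sigma(N)$ is
an average of dilations with total weight $f/\sinh f\le1$. By the assumption on
$V$, the operator $V_a$ is smooth in $a$ in the operator norm. Duhamel's formula
then gives $\|\partial_a^le^{-i\xi(T+V_a)}\|\le C(1+|\xi|)^l$. Hence $\Phi$ is
smooth, and $\|\partial_a^l\partial_\xi^r\Phi\|\le C(1+|\xi|)^l$. The $k$-th
derivative of $S_a\tilde\psi(t)$ at $a=0$ is a combination of terms
$t^r\partial_a^l\partial_\xi^r\Phi$ with $r+l\le k$. Stone's theorem now yields
Eq.~(\ref{prop}).

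To prove (a), note that $e^{i\theta_0(D)}$, applied to all functions, acts
unitarily on each half-line separately. It therefore preserves
$\int_0^\infty|\hat\psi|^2dx$. By Eq.~(\ref{t2}),
$|e^{i\theta_1}-e^{i\theta_0}|\le C[f(1+|s|)]^{2M+2}$, and for $|s|>1/f$ this
bound is trivial. Eq.~(\ref{prop}) gives
$\|\tilde\psi-e^{i\theta_0(D)}\hat\psi\|\le C(f\tau)^{2M+2}$. Since
$Q(0,t)=\int_0^\infty[\rho(x,t)-\rho(x,0)]dx$, part (a) follows.

To prove (b), we use that for all real $s$
\begin{equation}
\label{asym}
\Bigl|e^{i\theta_\epsilon(s)}-\sum_{k=0}^Mf^{2k}W_k(-\half+is)\Bigr|
\le C\bigl[f^2(1+|s|)^3\bigr]^{M+1}.
\end{equation}
If $f^2(1+|s|)^3\le1$, this follows from Eq.~(\ref{t1}) by expanding the
exponential. Otherwise each term on the left obeys the bound by itself. With
$\beta=f^2\tau^3$, Eq.~(\ref{prop}) gives
\[
\|f^{2k}W_k\hat\psi\|\le C\beta^k,\qquad
\Bigl\|\tilde\psi-\sum_{k\le M}f^{2k}W_k\hat\psi\Bigr\|\le C\beta^{M+1}.
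\]
Up to an error of $L^1$ norm at most $C\beta^{M+1}$ we therefore have
\[
\tilde\rho-\hat\rho=\sum_{1\le k+l\le M}f^{2k+2l}
(W_k\hat\psi)^*W_l\hat\psi=\partial_x\Pi_M .
\]
For $\beta>1$ this statement again holds term by term. On each half-line
$|x|^{1/2}N^k\hat\psi$ is square integrable in $\ln|x|$, together with its
derivative. Hence $\Pi_M$ is continuous and tends to zero at $x=0$ and at
$x=\pm\infty$. Integration over $(x,\infty)$ at the times $t$ and $0$ gives (b).

To prove (c), let $\eta$ be a primitive of $\gamma$. In either system
\begin{equation}
\label{window}
\int\gamma(y)Q(Ly,t)\,dy=\int\eta(x/L)\,[\rho(x,t)-\rho(x,0)]\,dx .
\end{equation}
By Eq.~(\ref{prop}) it suffices to show, for normalized $\psi$, that
\begin{equation}
\label{goal}
\bigl|\langle\cW\psi|\eta(x/L)|\cW\psi\rangle
-\langle\psi|\eta(x/L)|\psi\rangle\bigr|\le Cf^2\|(1+|D|)^2\psi\| .
\end{equation}
A dilation reduces this to $L=1$. Let $\Theta$ be the continuous function which
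equals $\theta_0$ for $|s|\le1/f$ and is constant on each side of that interval.
By Eqs.~(\ref{t2}) and (\ref{t3}), both $|e^{i\theta_\epsilon}-e^{i\Theta}|$ and
$|\Theta'|$ are at most $Cf^2(1+|s|)^2$ on the whole axis. So $\cW$ may be
replaced in Eq.~(\ref{goal}) by $Z=e^{i\Theta(D)}$, and the left side is then at
most $\|[Z,\eta]\psi\|$.

The operator $Z$ preserves the half-lines. On each of them put $v=\ln|x|$. The
$v$-derivative of $\eta(\pm e^v)$ is a Schwartz function, say
$\int b_\pm(k)e^{ikv}dk$. Up to a constant, $\eta(\pm e^v)$ is then the
principal value of $\int b_\pm(k)e^{ikv}dk/(ik)$, which converges boundedly.
From $Ze^{ikv}=e^{ikv}e^{i\Theta(D+k)}$ we obtain
\begin{align*}
\|[Z,\eta]\psi\|&\le\sum_\pm\int\frac{|b_\pm(k)|}{|k|}
\bigl\|\bigl(e^{i\Theta(D+k)}-e^{i\Theta(D)}\bigr)\psi\bigr\|\,dk\\
&\le Cf^2\|(1+|D|)^2\psi\|\sum_\pm\int|b_\pm(k)|(1+|k|)^2dk .
\end{align*}
This proves Eq.~(\ref{goal}) and part (c).

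To prove (d), we use a positive commutator with $D$, as in ordinary scattering
theory \cite{Lavine}. Eq.~(\ref{scale}) gives
\[
\frac{d}{dt}\langle\tilde\psi|S_a|\tilde\psi\rangle
=i\bigl\langle[(1-e^{-2a})T+V(x)-V(e^ax)]\tilde\psi\big|
S_a\tilde\psi\bigr\rangle .
\]
Integrating in time, dividing by $ia$ and letting $a\to0$, we find
\[
\frac{d}{dt}\langle D\rangle=\langle2T-xV'\rangle
\ge2(\langle\tilde H\rangle-V_*).
\]
As $f\to0$, $\langle\tilde H\rangle$ tends to
$\langle\phi|H_{\rm un}|\phi\rangle>V_*$. Hence there are constants
$b,\kappa>0$ such that, for all small $f$ and large $t$,
\[
\langle D\rangle\ge bt,\qquad \|p\hat\psi\|\le\kappa,\qquad
\|D\hat\psi\|\le\kappa t .
\]
The second bound follows from energy conservation and the third from
Eq.~(\ref{prop}). Put $\delta=b/(4\kappa)$, and split
$\langle D\rangle=\int\re(\hat\psi^*D\hat\psi)\,dx$ at $|x|=2\delta t$. In the
inner part we use $\re(\hat\psi^*D\hat\psi)=\re(\hat\psi^*xp\hat\psi)$. The
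Schwarz inequality gives
\[
bt\le2\delta t\kappa+\kappa t
\Bigl(\int_{|x|>2\delta t}\hat\rho\,dx\Bigr)^{1/2},
\qquad\mbox{that is,}\qquad
\int_{|x|>2\delta t}\hat\rho(x,t)\,dx\ge4\delta^2 .
\]

Choose a smooth $\eta$ with values in $[0,1]$, equal to $0$ for $|y|\le1$ and to
$1$ for $|y|\ge2$. Take $\gamma=\eta'$ and $L=\delta t$. By Eq.~(\ref{asym}),
$\|\hat\psi(0)-\phi\|\le Cf^2$, so the initial probability in $|x|>L$ is below
$\delta^2$ for small $f$ and large $t$. Eq.~(\ref{window}) then gives
$\int\gamma(y)\hat Q(Ly,t)dy\ge3\delta^2$. In system (II) we use
$|\gamma(y)|\le|y|\sup|\gamma|$ and Eq.~(\ref{bound}):
\[
\Bigl|\int\gamma(y)\tilde Q(Ly,t)\,dy\Bigr|
\le\frac{\sup|\gamma|}{L^2}\,\frac{t\coth f}{2\mu}\le\frac{C}{\delta^2ft}.
\]
This is at most $\delta^2$ when $ft\ge\tau_0$ and $\tau_0$ is large enough.
Part (d) follows, and the demonstration is complete.

The free particle displays the transition in closed form. Since
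$\cK(y)=\mu^{-1}\im[\tilde\psi^*(y/q)\nabla\tilde\psi(y)]$, Eq.~(\ref{bound})
gives, for any potential,
\[
\tilde J=\frac{q^{1/2}}{\mu}\re\langle U\tilde\psi|\tilde P\tilde\psi\rangle
=\frac{q^{1/2}}{\mu}\re\langle U\hat\psi|p\hat\psi\rangle .
\]
Let $V=0$, and let $\chi(k)$ be the momentum wave function of $\hat\psi(0)$.
Then for every $q>1$
\begin{equation}
\hat J=\frac1\mu\int k|\chi(k)|^2dk,\qquad
\tilde J(t)=\frac1\mu\re\int k\,\chi^*(q^{1/2}k)\,\chi(q^{-1/2}k)\,
e^{i\lambda k^2t/(2\mu)}dk .
\end{equation}
The first total current is constant. The second dephases on the time scale
$\mu/(fk^2)$ and tends to zero by the Riemann--Lebesgue lemma. This agrees with
the normalizable lattice eigenstates of Ref.~\cite{FLW} and with the bounded
free trajectories noticed in Ref.~\cite{Naka}.

We conclude that the two systems are unitarily equivalent at all times, but
that their currents follow different observables. The current $\tilde j$
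transports the distribution of the deformed position $X$, and $\hat j$ that of
the undeformed position of system (I). For $ft\ll1$ the two flows agree in the
sense of part (c), and by part (a) the probabilities transmitted through the
origin agree beyond all orders as long as $|t|\le f^{-1+\varepsilon}$. For
$ft\gg1$ an energetic particle still moves ballistically in system (I), while
Eq.~(\ref{bound}) allows at most diffusive spreading in system (II). No finite
order of perturbation theory describes this regime.

The first theorem concerns formal series and holds for all smooth potentials.
The second concerns the self-adjoint extensions (\ref{exactops}), and covers
smooth barriers, wells, steps and long-range tails, but not confining or
singular potentials. The time scale $1/f$ in part (c) is optimal by part (d).
Whether the range $|t|\ll f^{-2/3}$ of the pointwise expansion (b) can be
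enlarged is not settled here.

\end{document}
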